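# Breathers in FPU systems at the top of the phonon band

Claude

*Autonomous unpublished manuscript*

**Introduction.** Our starting point is the numerical study by Sánchez-Rey, Archilla, James and Cuevas [1] of the FPU chain

$$\ddot x_n=V'(x_{n+1}-x_n)-V'(x_n-x_{n-1}),\quad n\in\mathbb Z,\qquad V(u)=\tfrac12u^2+au^3+\tfrac14u^4. \tag{1}$$

Its phonon band ends at frequency $2$. James [2,3] proved that small amplitude breathers bifurcate there if $B=3(1-12a^2)$ is positive, and that they do not if $B<0$. Aubry, Kopidakis and Kadelburg [4] obtained breathers above the band whenever $V$ is strictly convex. For $B<0$ the computations of [1] show large amplitude breathers (LAB) with frequencies $\omega$ close to $2$ and an energy gap (see also [7]). Their profile was fitted by an exponential.

Later computations indicate that LAB stay localized at $\omega=2$, where this fit fails [5], and that their energy is not monotone in $\omega$ [5,6]. To our knowledge neither observation has been proved. The nonresonance condition fails at $\omega=2$, and the constructions in [2–4] and the more recent ones in [8,9] concern frequencies outside the band.

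We prove that finite energy breathers exist at $\omega=2$ itself, for every strictly convex potential (1) with $B<0$. They decay like $1/|n|$ with an explicit constant, and they are limits of LAB.

Throughout, $\kappa=\min V''=1-3a^2>0$, and we take $a\ge0$ without loss of generality. Put $u_n=x_n-x_{n-1}$, $y_n=V'(u_n)$ and $\theta=\omega t$, and let $\langle\cdot\rangle$ be the mean over a period. We call a solution *staggered* if:

- it is even and $2\pi$-periodic in $\theta$, and $u$ is bounded and not identically zero;
- $\langle y_n\rangle=0$ and $(-1)^nu_n$ is nonincreasing on $0\le\theta\le\pi$, for all $n$.

Thus neighbouring bonds move in opposite directions and $\omega$ is the fundamental frequency. In what follows a *breather* is a staggered solution of finite energy $E=\sum\langle\frac12\dot x_n^2+V(u_n)\rangle$.

We consider the Page symmetry $u_n=u_{-n}$ and the Sievers–Takeno symmetry $u_n(\theta)=u_{-n-1}(\theta+\pi)$. A *ground state* is a breather of least action $\sum\langle\frac12\dot x_n^2-V(u_n)\rangle$ among those with a given frequency and symmetry. For $\omega\ge2$ and $B<0$ we write

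$$\mu=\omega-2,\qquad \varepsilon=\omega^2-4=2\cosh\gamma-2,\qquad \beta=\sqrt{2/|B|}.$$

Then $\gamma\sim2\sqrt\mu$ as $\mu\to0$, and $e^{-\gamma}$ is the decay factor $|\sigma(\omega)|$ of [1].

**Theorem.** *(a) No breather has $\omega<2$. Breathers with $\omega=2$ exist if and only if $B<0$, and each of them satisfies*

$$u_n(t)=\beta\,\frac{(-1)^n\cos2t}{|n|}+O(n^{-2}),\qquad |n|\to\infty. \tag{2}$$

*Now let $B<0$ and fix either symmetry.*

*(b) Ground states exist for all $\omega$ in an interval $[2,\omega_0)$. Any sequence of them with $\omega\to2$ has a subsequence along which $u$, as a function of $\theta$, converges in $\ell^2(\mathbb Z;H^1)$ to a ground state of frequency $2$. As $|n|\to\infty$ and $\omega\to2^+$, at arbitrary relative rates, ground states satisfy*

$$u_n(t)=\beta\,\frac{(-1)^n\gamma}{\sinh(\gamma|n|)}\,\big(\cos\omega t+o(1)\big). \tag{3}$$

*(c) The ground states of frequency $2$ have a least energy $E_*>0$. As $\omega\to2^+$, the energy of any ground state tends to $E_*$, and*

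$$E\le E_*-\Big(\frac4{|B|}-o(1)\Big)\sqrt\mu. \tag{4}$$

By (4), the energy falls with infinite slope as the frequency leaves the band. In particular the energy threshold lies strictly below $E_*$.

Algebraic decay and an infinite slope of this kind are known for scalar NLS equations with competing powers [10,11]. Our existence proof uses Nehari's method with periodic approximations (see [12]) and concentration compactness [13]. The usual superquadraticity hypothesis fails here, because the effective quartic term is negative when $B<0$. Lemma 2 replaces it.

**Tails and range of existence.** Primes on loops denote $d/d\theta$, $\|\cdot\|$ is the $H^1$ norm, and $\Delta f_n=f_{n+1}-2f_n+f_{n-1}$. Put

$$\xi_n=x_n-\langle x_n\rangle,\qquad w_n=\xi_n-\xi_{n-1},\qquad r_n=\langle w_n^2\rangle^{1/2}.$$

The equations of motion give $\omega^2\xi_n''=y_{n+1}-y_n$ and $\omega^2u_n''=\Delta y_n$.

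For a staggered solution, let $(-1)^nA_n$ and $(-1)^nb_n$ be the coefficients of $\cos\theta$ in $u_n$ and $y_n$. Then

$$A_n=\frac2\pi\int_0^\pi|u_n'|\sin\theta\,d\theta,\qquad b_n=\frac2\pi\int_0^\pi V''(u_n)|u_n'|\sin\theta\,d\theta,$$

$$\omega^2A_n=b_{n+1}+2b_n+b_{n-1}. \tag{5}$$

Hence $b_n\asymp A_n$ and $b_{n\pm1}=O(b_n)$. In particular all $b_n$ are positive.

We also have $\langle|y_n|\rangle\le b_n$. Indeed, $(-1)^ny_n$ is a positive superposition of the steps $1_{[0,\tau]}-\tau/\pi$ on $[0,\pi]$, and for a step this inequality reads $\tau(1-\tau/\pi)\le\sin\tau$. By (5), $\langle|u_n''|\rangle\le A_n$. Both $u_n$ and $u_n'$ vanish somewhere, so with an absolute constant $C$,

$$\|u_n\|_{C^1}\le CA_n\le\sqrt2\,Cr_n. \tag{6}$$

It follows that $b_n\asymp r_n\asymp\|u_n\|$ and $A_n=b_n+O(b_n^2)$. The energy is finite exactly when $\sum b_n^2<\infty$.

For a breather with $\omega<2$, (5) would give $\Delta b_n<0$ for all large $n$. A positive concave sequence cannot tend to zero, so no such breather exists.

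James [2,3] derived the recurrence (7) below for solutions that are small at every site. We need it without that assumption.

**Lemma 1.** *Consider staggered solutions with $\sup|u_n|\le R$ and $\varepsilon\ge0$ sufficiently small. With $e_n=(\varepsilon+b_n^2)^{1/2}$, one has at every site*

$$\Delta b_n=\varepsilon b_n-Bb_n^3+O(e_n^2b_n^3),\qquad b_{n\pm1}=b_n(1+O(e_n)), \tag{7}$$

$$u_n=(-1)^nb_n\cos\theta+O(b_n^2),\qquad \xi_n=(-1)^n\frac{b_n+b_{n+1}}{\omega^2}\cos\theta+O(e_nb_n^2). \tag{8}$$

*The errors in (8) are in $H^1$. All constants depend only on $R$ and a positive lower bound for $\kappa$.*

*Proof.* We first show that if $0<\eta<1$ and $|\Delta b_j|\le\eta^2b_j$ whenever $b_j\le b_n$, then

$$|b_{n\pm1}/b_n-1|\le2\eta. \tag{9}$$

Let $z_j=b_{j+1}/b_j$. If $z_n<1-\eta$, induction gives $z_{j+1}\le2+\eta^2-1/z_j\le z_j-\eta^3$ for all $j\ge n$, contradicting positivity. The same argument applies to the left. Thus $b_{n\pm1}\ge(1-\eta)b_n$, and the bound on $\Delta b_n$ gives (9).

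By (5), $\Delta b_n=O((\varepsilon+b_n)b_n)$. So (9) gives $b_{n\pm1}\le\frac32b_n$ wherever $b_n$ is small. Since $b$ is bounded, $b_{n+j}\le C(3/2)^{|j|}b_n$ for all $n,j$.

Let $\Pi$ be the projection on the harmonics $\cos j\theta$ with $j\ge2$. Put $h_n=\Pi y_n$ and $\mathcal L=\omega^{-2}\partial_\theta^{-2}\Delta$. Then

$$h-\mathcal Lh=\Pi(y-u),\qquad u=y-3ay^2+(18a^2-1)y^3+c_4y^4+O(y^5), \tag{10}$$

where $c_4$ is a constant. If $f=\Pi f$ is bounded and $f-\mathcal Lf=g$, then $14\|f_n\|\le\|f_{n-1}\|+\|f_{n+1}\|+16\|g_n\|$. Iteration gives

$$\|f_n\|\le\tfrac87\sum_{l\ge0}7^{-l}\max_{|j|\le l}\|g_{n+j}\|.$$

Since $(3/2)^4<7$, each of the bounds $O(b_n^2)$, $O(b_n^3)$ and $O(e_n^2b_n^2)$ passes from $g$ to $f$.

In particular $h_n=O(b_n^2)$, so $A_n-b_n=O(b_n^3)$ and $\Delta b_n=O(e_n^2b_n)$. Now (9) gives the second part of (7), and hence $\Delta(b_n^2)=O(e_n^2b_n^2)$.

The odd harmonics of $y_n-u_n$ contribute $O(b_n^3)$, and the even ones contribute $3ab_n^2\cos^2\theta+O(b_n^4)$. We apply the estimate above to each part, subtracting $\frac32ab_n^2\cos2\theta$ from the even part of $h_n$. This gives

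$$h_n^{\rm odd}=O(b_n^3),\qquad h_n^{\rm even}=\tfrac32ab_n^2\cos2\theta+O(e_n^2b_n^2),$$

and (8) follows. The first harmonic of the expansion in (10) is

$$A_n-b_n=\big[-\tfrac92a^2+\tfrac34(18a^2-1)\big]b_n^3+O(e_n^2b_n^3).$$

The bracket equals $-B/4$, so (5) gives (7). ∎

We shall use the following comparison principle. Let $F$ be nondecreasing, and let $f,g$ tend to zero, with $f_L\ge g_L$, $\Delta f\le F(f)$ and $\Delta g\ge F(g)$ for $n>L$. Then $f\ge g$ for $n\ge L$, as one sees by considering the last positive maximum of $g-f$.

Take a staggered solution with $\omega=2$ and $b_n\to0$ as $|n|\to\infty$. If $B\ge0$, then $\Delta b_n\le Cb_n^5$. Comparison with a small multiple of $n^{-1/2}$ gives $\sum b_n^2=\infty$, so the solution is not a breather.

If $B<0$, the sequences $f_n^\pm=\beta(n^{-1}\pm n^{-5/2})$ satisfy

$$\Delta f_n^\pm-|B|(f_n^\pm)^3=\pm\tfrac{11}4\beta n^{-9/2}+O(n^{-5}).$$

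We compare using $F(b)=|B|b^3\pm Cb^5$, which increases near zero. For large $n$, a translate of $f^+$ lies below $b$ and a translate of $f^-$ lies above it. The same holds at $-\infty$. Thus the solution satisfies (2) and has finite energy. This proves (a), except for existence.

**An inequality for the action.** Let $X$ be the space of square summable sequences of even, zero-mean $H^1$ loops. We eliminate the static strain by setting

$$G(w)=\min_{\delta\in\mathbb R}\langle V(w-\delta)\rangle,\qquad N(w)=G(w)-\tfrac12\langle w^2\rangle.$$

The minimizer $\delta(w)=3a\langle w^2\rangle+O(\|w\|^3)$ is unique and smooth, and

$$N(w)=a\langle w^3\rangle+\tfrac14\langle w^4\rangle-\tfrac92a^2\langle w^2\rangle^2+O(\|w\|^5). \tag{11}$$

In particular $N(A\cos\theta)=\frac B{32}A^4+o(A^4)$. Define

$$T(\xi)=\sum\langle\xi_n'^2\rangle,\qquad Q(\xi)=4T(\xi)-\sum\langle w_n^2\rangle\ge0,$$

$$J_\omega(\xi)=\tfrac12\omega^2T-\sum G(w_n)=\tfrac12Q+\tfrac12\varepsilon T-\sum N(w_n).$$

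We omit the index $\omega$ when it is clear. Critical points of $J$ correspond to solutions with $u_n=w_n-\delta(w_n)$. For these, $J$ is the action and $E=\omega^2T-J$. We use the same definitions on rings, that is, for sequences periodic in $n$, summing over one period.

**Lemma 2.** *Let $0<a^2<1/3$, $\omega\ge2$ and $\nu_n=3r_n^2/(1+3r_n^2)$. For every $\xi$ in $X$ or on a ring,*

$$3J'(\xi)\xi-J''(\xi)(\xi,\xi)\ge\frac{Q(\xi)}{36}+\frac{a^2}{32}\sum\nu_n^3. \tag{12}$$

*Proof.* The left side equals $2Q+2\varepsilon T+\sum S(w_n)$, where

$$S(w)=G''(w)(w,w)-3G'(w)w+2\langle w^2\rangle.$$

Bonds with $w_n=0$ contribute nothing. For $w\ne0$ put $m=\langle w^2\rangle$, $k=\langle w^3\rangle/(3m)$ and $\nu=3m/(1+3m)$.

*Step 1: one bond.* We prove

$$S(w)\ge\frac{a^2}{32}\nu^3-3a\nu k-6k^2. \tag{13}$$

Set $\alpha=3a^2=1-\kappa$, $M=3m$, $K=k/a$, $d=\delta(w)/a$, and

$$q=1-\alpha d+\tfrac13\alpha d^2,\qquad D=\langle V''(w-\delta)\rangle=M+1-\alpha d(2-d),$$

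$$s=\frac M{M+q},\qquad\rho=\frac MD.$$

Both $s$ and $\rho$ lie in $(0,1)$. The condition $\langle V'(w-\delta)\rangle=0$ reads

$$M(1+K-d)=dq,\qquad\text{that is,}\qquad d=s(1+K). \tag{14}$$

We have $G'(w)w=\langle V'w\rangle$ and $G''(w)(w,w)=\langle V''w^2\rangle-\langle V''w\rangle^2/D$. Expanding, and then using (14),

$$\begin{aligned}S/a^2&=2M-\rho(2-2d+3K)\big[(1-d)D+M(2-2d+3K)\big]\\&=2M-\rho(2-2d+3K)(1+2\kappa d)\\&=\rho\big[2(M-d+\alpha d^2)+\kappa(4d^2-6dK)-3K\big].\end{aligned}$$

Here $4d^2-6dK\ge-\frac94K^2$. By (14),

$$M-d+\alpha d^2=sM+\tfrac13s\alpha d^2-s(1-\alpha d)K.$$

Therefore $\Phi=S/a^2+3\nu K+6K^2$ satisfies

$$\Phi\ge\rho\big[2sM-2s(1-\alpha d)K-\tfrac94\kappa K^2\big]-3(\rho-\nu)K+6K^2. \tag{15}$$

We must show that $\Phi\ge\nu^3/32$. Note that $s(1-\alpha d)\le\nu$ when $d\ge0$, because then $1-\alpha d\le\min(1,q)$.

If $|K|\ge1$, (15) gives $\Phi\ge\frac{15}4K^2-3|K|\ge\frac34$. If $|K|<1$, then $0<d<2$, and hence $s,\rho\ge\nu$. For $-1<K\le0$, (15) gives $\Phi\ge2\rho sM\ge2\nu^3$.

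There remains $0<K<1$. In this case

$$d(2-d)\le3d(1-d+\tfrac13d^2)\le3dq=3M(1-s)(1+K),$$

so that

$$\rho-\nu=\frac{\rho\,\alpha d(2-d)}{1+M}\le3\alpha\rho\nu(1-s)(1+K).$$

We insert this in (15), use $\nu(1-s)\le\frac14$ and minimize over $K$. Since $\nu^2=M\nu(1-\nu)$,

$$\frac\Phi\rho\ge2sM-\nu(11-9s)K+\Big(\frac6\rho-\frac94\Big)K^2\ge sM(2-Z),$$

$$Z=\frac{\nu(1-\nu)(11-9s)^2}{s\,(24/\rho-9)}.$$

It suffices to show that $Z\le63/32$. For $s\ge\frac12$ we have $Z\le(13/2)^2/30$, which is enough.

For $s<\frac12$ we claim that $\rho\le\frac94s$. Here $d<1$ and $M\ge dq/(2-d)$, so the claim follows from

$$(8-9d)\,q\le9(2-d)\big(1-\alpha d(2-d)\big).$$

This inequality is affine in $\alpha$ and clear for $\alpha=0$. For $\alpha=1$ it reads $18z^3+19z^2-8z+1\ge0$ with $z=1-d>0$. This holds because $19z^2-8z+1$ has no real root.

Next, $\nu(1-\nu)\le s(1-s)$, and on $[0,\frac12]$

$$21-18s-s(1-s)(11-9s)^2=\tfrac14(18s^2-31s+9)^2+\tfrac14(3+2s-9s^2)>0.$$

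Thus $Z\le(21-18s)/(\frac{32}3-9s)\le\frac{63}{32}$, which proves (13).

*Step 2: bounds for $k$.* Write $w=\sum_{j\ge1}v_j\cos j\theta$ and

$$H(w)=\langle w'^2-w^2\rangle=\tfrac12\sum(j^2-1)v_j^2.$$

Then $4mk=\sum_{j\ge2}v_jP_j$, where $P_j=\sum_{i+l=j}v_iv_l$. By Cauchy–Schwarz,

$$\frac{P_j^2}{j^2-1}\le\frac1{j+1}\sum_{i+l=j}v_i^2v_l^2.$$

A second application gives $16m^2k^2\le2H\cdot\frac13(2m)^2$, that is, $6k^2\le H$. Likewise, with $z=2m-v_1^2\le\min(2m,\frac23H)$,

$$16m^2\big(k-\tfrac12v_2\big)^2\le2H\Big(\frac{z^2}3+\frac{z(4m-z)}4\Big)\le\frac{14}9mH^2.$$

Hence $3a\nu|k-\frac12v_2|\le a\nu H/\sqrt m\le\frac12H$, and (13) becomes

$$S(w)\ge\frac{a^2}{32}\nu^3-\tfrac32H(w)-\tfrac32a\nu v_2. \tag{16}$$

*Step 3: summation.* Let $\hat\xi_{j,n}$ be the cosine coefficients of $\xi_n$. Split $Q=Q_1+Q_h$ into the contributions of the first and the higher harmonics. The difference operator has norm at most $2$ on $\ell^2$, so

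$$Q_1=\tfrac12\sum(\hat\xi_{1,n}+\hat\xi_{1,n-1})^2,\qquad\sum H(w_n)\le Q_h,\qquad6\sum\hat\xi_{2,n}^2\le Q_h,$$

$$\sum(r_{n+1}-r_n)^2\le\sum\langle(w_{n+1}+w_n)^2\rangle\le4Q_1+\tfrac43Q_h. \tag{17}$$

The function $3r^2/(1+3r^2)$ has Lipschitz constant $\frac98$, and $\frac32a\cdot\frac98<1$. After summation by parts, the sum of the last terms in (16) is therefore at most, in absolute value,

$$\sum|r_{n+1}-r_n|\,|\hat\xi_{2,n}|\le\tfrac16\big(4Q_1+\tfrac43Q_h\big)+\tfrac14Q_h.$$

The total loss in (16) is at most $\frac23Q_1+\frac{71}{36}Q_h\le(2-\frac1{36})Q$. ∎

By (12), if $w\not\equiv0$ then $\lambda^{-3}\frac d{d\lambda}J(\lambda\xi)$ has negative derivative for $\lambda>0$. So $J(\lambda\xi)$ has at most one critical point $\lambda>0$, and that point is a nondegenerate global maximum. Integrating (12) along the ray gives

$$J(\lambda\xi)\le J(\xi)+\frac{\lambda^4-1}4J'(\xi)\xi-\frac{(\lambda^2-1)^2}{288}Q(\xi), \tag{18}$$

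$$\Lambda(\xi):=J(\xi)-\tfrac14J'(\xi)\xi\ge\frac{Q(\xi)}{288}+\frac{a^2}{768}\sum\nu_n^3. \tag{19}$$

For (19) we used $\nu_n(\lambda\xi)\ge\lambda^2\nu_n(\xi)$ for $\lambda\le1$.

**Existence and convergence.** From now on $B<0$ and one symmetry is fixed. In terms of $\xi$, the Page symmetry is $\xi_{-n-1}=-\xi_n$, with center $n_*=-\frac12$. The Sievers–Takeno symmetry is $\xi_{-n-2}(\theta)=-\xi_n(\theta+\pi)$, with center $n_*=-1$. Define

$$\Gamma_\omega(\xi)=\sup_{\lambda>0}J_\omega(\lambda\xi),\qquad c(\omega)=\inf\{\Gamma_\omega(\xi):\ 0\ne\xi\in X\text{ symmetric}\}.$$

Every breather has $J=\Gamma$. So a symmetric breather with $J\le c(\omega)$ is a ground state.

Let $c_p(\omega)$ be the same infimum on the ring of $4p$ sites. Since $G\ge0$ grows quartically along rays, the supremum over $\lambda$ can be restricted to a bounded interval, locally uniformly in $(\omega,\xi)$ with $0\ne\xi\in X$. Hence $\Gamma$ is continuous there. Testing with finitely supported sequences gives

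$$\limsup c_{p_i}(\omega_i)\le c(\omega)\qquad\text{if }p_i\to\infty,\ \omega_i\to\omega. \tag{20}$$

For $\omega>2$, the level $c_p(\omega)$ is attained by a staggered solution. To see this, replace each $\xi_n$ on $[0,\pi]$ by its monotone rearrangement, decreasing for even $n$ and increasing for odd $n$. This preserves the symmetry and commutes with positive scaling. We use two classical facts:

- monotone rearrangement does not increase $\int f'^2$ [14];
- for convex $V$, rearranging $f$ and $g$ in opposite orders does not decrease $\int V(f-g-\delta)$ [15].

Thus $\Gamma$ does not increase.

Take a rearranged minimizing sequence with $T=1$, and a weak limit $\xi$. The loops converge uniformly, so $\frac12\omega^2\lambda^2-\sum G(\lambda w_n)\le c_p(\omega)$ for all $\lambda$. Hence $w\not\equiv0$ and $\xi$ is a minimizer. Since $\varepsilon>0$, the supremum is attained at some $\lambda>0$, and we rescale so that $\lambda=1$. This maximum is nondegenerate, so $\Gamma$ is differentiable at $\xi$ with derivative $J'(\xi)$. Therefore $J'(\xi)$ vanishes on symmetric sequences. As $J$ is invariant under the reflection, $J'(\xi)=0$.

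As the ring grows, a symmetric solution could split into distant pieces. The next lemma excludes this.

**Lemma 3.** *Every breather $\xi$ of frequency $2$, symmetric or not, satisfies $c(2)<2J_2(\xi)$.*

*Proof.* Write $J_2=\sum\ell_n$, where

$$\ell_n(\xi)=\tfrac12\langle(\xi_n+\xi_{n-1})^2\rangle+H(\xi_n)+H(\xi_{n-1})-N(w_n).$$

By (2), (7) and (8), the first three terms are nonnegative and $O(n^{-4})$. By (11), $-N(\lambda w_n)\sim\frac{|B|}{32}\lambda^4b_n^4$. Hence $\ell_n(\lambda\xi)\asymp n^{-4}$ for large $|n|$, uniformly in $\lambda\in[\frac12,2]$.

Put $\zeta_n=\xi_{n-L}$ for $n\ge0$ and extend $\zeta$ by the symmetry. In the Sievers–Takeno case, let $\zeta_{-1}$ be the first harmonic of $\xi_{-1-L}$. The one or two bonds at the junction contribute $O(L^{-4})$, so

$$J_2(\lambda\zeta)=2J_2(\lambda\xi)-2\sum_{n\le-L}\ell_n(\lambda\xi)+O(L^{-4}).$$

The sum is positive and of exact order $L^{-3}$. For large $L$, the function $J_2(\lambda\zeta)$ therefore has an interior maximum in $[\frac12,2]$ that is smaller than $2J_2(\xi)$. By Lemma 2, this maximum is $\Gamma_2(\zeta)$. ∎

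**Lemma 4.** *Let $\xi^i$ be symmetric breathers, or symmetric staggered solutions on rings of $4p_i\to\infty$ sites. Suppose that $2\le\omega_i\to2$ and $\limsup J(\xi^i)\le c(2)$. After passing to a subsequence, and shifting by half a ring if necessary:*

- *the solutions are uniformly bounded;*
- *$b_n^i\to0$ as $|n|\to\infty$, uniformly in $i$ (with $|n|\le2p_i$ on rings);*
- *$\xi^i$ converges at each site to a ground state of frequency $2$ and action $c(2)$.*

*Proof.* By (19), $Q$ and $\sum\nu_n^3$ are bounded. So for each $\eta>0$ the number of sites with $r_n\ge\eta$ is bounded. The increments of $r_n$ are bounded by (17). Hence $r_n$ is uniformly bounded, and (6) bounds the solutions. At a maximum of $b^i$ we have $\Delta b^i\le0$, so (7) gives $\max b^i\ge b_*>0$ for large $i$.

Shift by even integers so as to follow sites where $b^i_n\ge\eta$. By the equations of motion and the Arzelà–Ascoli theorem, a subsequence converges at each site to a staggered solution of frequency $2$. This limit has $\sum\nu_n^3<\infty$, so it decays. By the proof of (2), it is a breather.

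We claim that the sets $\{n:b_n^i\ge\eta\}$ have bounded diameter, measured along the ring in the periodic case. Otherwise we obtain two such limits $\xi^{(1)},\xi^{(2)}$ around sites whose distance diverges. Split $\xi^i$ into its restrictions to intervals of fixed length around these sites, and a remainder. The functional $\Lambda$ is additive except at the four cut bonds, where the errors are $O(\|\xi_n^i\|^2+\|\xi_{n-1}^i\|^2)$. The remainder has $\Lambda\ge0$ by (19). Letting $i\to\infty$ and then enlarging the intervals gives

$$c(2)\ge J_2(\xi^{(1)})+J_2(\xi^{(2)}),$$

which contradicts Lemma 3.

For $\eta\le b_*$ these sets are nonempty, nested and symmetric. They therefore stay near a center of reflection, which a shift by $0$ or $2p_i$ brings to the origin. This proves the uniform decay. The same cutting argument with one interval shows that the limit has $J_2\le c(2)$. ∎

Apply Lemma 4 to ring minimizers with $\omega_i\to2^+$ and $p_i\to\infty$, which (20) allows. We obtain a ground state of frequency $2$. This completes (a).

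Lemma 4 applies to every such sequence. So there are $\omega_0>2$ and $p_0$ such that all ring minimizers with $2<\omega<\omega_0$ and $p\ge p_0$ are uniformly bounded and, after the shift, have $b_0$ bounded below. Fix $\omega$ and let $p\to\infty$ along a subsequence. The limit is a symmetric staggered solution, and it decays by (19). For $\omega_0$ close to $2$, (7) gives $\Delta b_n\ge\varepsilon b_n$ in the tails, so the decay is exponential. The cutting argument and (20) give $J\le c(\omega)$. Thus ground states exist on $[2,\omega_0)$ and have action $c(\omega)$.

Now take any ground states with $\omega\to2$. Since $\limsup c(\omega)\le c(2)$, Lemma 4 applies to them. Put $g_n=\sinh\gamma/\sinh(\gamma n)\le1/n$, with $g_n=1/n$ if $\gamma=0$. For $n\ge2$ this sequence solves the stationary Ablowitz–Ladik equation

$$\Delta g_n=\varepsilon g_n+\frac{2\cosh\gamma}{1-g_n^2}\,g_n^3.$$

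Fix $0<\eta<1$. As $n\to\infty$ and $\gamma\to0$, the sequences $b$ and $f^\pm=(1\pm\eta)\beta g$ satisfy

$$\Delta b=\varepsilon b+(|B|+o(1))\,b^3,\qquad\Delta f^\pm=\varepsilon f^\pm+\frac{|B|+o(1)}{(1\pm\eta)^2}\,(f^\pm)^3.$$

Choose $j$ large. By the uniform decay, we can then choose $L$ large with $b_L\le f_j^+$. Since $b_L$ has a positive limit, we can choose $j'$ large with $f^-_{j'}\le b_L$. These choices are uniform for small $\gamma$. Comparison gives

$$f^-_{n-L+j'}\le b_n\le f^+_{n-L+j}\qquad(n\ge L).$$

For fixed $l$, $g_{n+l}/g_n\to1$ as $n\to\infty$ and $\gamma\to0$. Since $\eta$ and the sequence of ground states were arbitrary, (8) gives (3). The uniform bound $b_n=O(1/|n|)$ turns convergence at each site into convergence in $\ell^2(\mathbb Z;H^1)$, for both $u$ and $\xi$. This proves (b).

**Energy near the band.** Let $\xi^-$ be a fixed ground state of frequency $2$, and let $\xi^+$ be a ground state of frequency $\omega\to2^+$. We use each of them, with a modified tail, as a test function at the other frequency. Put $\phi_-(z)=1/z$ and $\phi_+(z)=1/\sinh z$. Where $\gamma|n|$ is bounded below, the two solutions have $b_n\sim\beta\gamma\phi_\pm(\gamma|n|)$, uniformly.

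Let $\chi$ be smooth, even, compactly supported and equal to $1$ near $0$. For $\xi=\xi^\pm$ set $\chi_n=\chi(\gamma(n-n_*))$ and $\zeta_n=\chi_n\xi_n$. This preserves the symmetry. We have the identity

$$(\zeta_n-\zeta_{n-1})^2=w_n(\chi_n^2\xi_n-\chi_{n-1}^2\xi_{n-1})+(\chi_n-\chi_{n-1})^2\xi_n\xi_{n-1}.$$

In the region affected by $\chi$, (8) gives

$$\xi_n=(-1)^n\big(\tfrac12+o(1)\big)b_n\cos\theta+o(b_n^2).$$

Test the equation for $\xi$ against $(\chi_n^2-1)\xi_n$, and use the identity together with (11) and its derivative. At the frequency of $\xi$ this gives

$$J(\zeta)-J(\xi)=\sum\Big\{\frac{b_n^2}{16}(\chi_n-\chi_{n-1})^2+\frac B{32}b_n^4\big[2(\chi_n^2-1)-(\chi_n^4-1)\big]\Big\}+o(\gamma^3).$$

Testing against $\chi_n^2\xi_n$ gives $J'(\zeta)\zeta=O(\gamma^3)$ in the same way. Also

$$T(\zeta)-T(\xi)=\tfrac18\sum b_n^2(\chi_n^2-1)+o(\gamma).$$

Recall that $J_\omega-J_2=\frac\varepsilon2T$ and $\varepsilon\sim\gamma^2$. So $J'(\zeta)\zeta=O(\gamma^2)$ at the other frequency. By (b), $Q(\zeta)$ is bounded below, and (18) gives $\Gamma(\zeta)\le J(\zeta)+O(\gamma^4)$ at that frequency. Passing from sums to integrals and using $|B|\beta^2=2$, we find

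$$c(\omega)\le c(2)+\tfrac\varepsilon2T(\xi^-)+\tfrac18\beta^2\gamma^3\big(I_-[\chi_-]+o(1)\big),$$

$$c(2)\le c(\omega)-\tfrac\varepsilon2T(\xi^+)+\tfrac18\beta^2\gamma^3\big(I_+[\chi_+]+o(1)\big),$$

for any two such functions $\chi_\pm$. Here

$$I_\pm[\chi]=\int_0^\infty\big[\phi_\pm^2\chi'^2+\phi_\pm^4(1-\chi^2)^2\pm\phi_\pm^2(1-\chi^2)\big]dz.$$

In particular $c(\omega)-c(2)=O(\gamma^2)$. Adding the two inequalities and using $E=\omega^2T-J$, we obtain

$$E(\xi^+)-E(\xi^-)\le\beta^2\gamma\,\big(I_-[\chi_-]+I_+[\chi_+]+o(1)\big). \tag{21}$$

We take $\chi_\pm=\phi_\mp/\phi_\pm$. This is allowed by approximation. Near $0$ one has $\chi_\pm-1=O(z^2)$ and $\chi_\pm'=O(z)$, while at infinity $\phi_\pm\chi_\pm$ and $\phi_\pm\chi_\pm'$ are $O(1/z)$. So cutoffs at both ends change $I_\pm$ arbitrarily little.

Let $\psi=\phi_-^2-\phi_+^2$ and $W=\phi_-\phi_+'-\phi_+\phi_-'$. From $\phi_-''=2\phi_-^3$ and $\phi_+''=\phi_++2\phi_+^3$ we get $W'=\phi_-\phi_+(1-2\psi)$. The two gradient terms add up to $\int W(\chi_--\chi_+)'=\int\psi(1-2\psi)$, since the boundary terms vanish. The other terms add up to $\int(2\psi^2-2\psi)$. Therefore

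$$I_-+I_+=-\int_0^\infty\Big(\frac1{z^2}-\frac1{\sinh^2z}\Big)dz=-1.$$

Since $\beta^2\gamma\sim4\sqrt\mu/|B|$, (21) is (4) with $E(\xi^-)$ in place of $E_*$. By (b), every limit point of $E(\xi^+)$ is the energy of a ground state of frequency $2$. By (21), it is at most $E(\xi^-)$ for every choice of $\xi^-$. So the least energy $E_*$ exists and is the only limit point. This proves (c).

**Other observations.** Formula (3) explains why the exponential fit of [1] fails near the band. For $|n|\gg\mu^{-1/2}$ the amplitude is asymptotic to $4\beta\sqrt\mu\,|\sigma|^{|n|}$. This prefactor tends to zero, although the amplitude of the core does not. For $1\ll|n|\ll\mu^{-1/2}$ the amplitude follows the power law (2).

The estimates above also show that *ground states of frequency $2$ have amplitude of exact order $|B|^{1/2}$ as $B\to0^-$.* For $w=A\cos\theta$ one has $k=0$. Integrating (13) in $A$ gives $N(A\cos\theta)\ge\frac B{32}A^4+C^{-1}A^6$ for $|A|\le1$. Take $\zeta_n=\frac12(-1)^n\chi(|B|(n-n_*))\cos\theta$, with a cutoff $0\le\chi\le1$ as above. Then

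$$J_2(\lambda\zeta)\le C|B|\lambda^2+C\lambda^4-\frac{\lambda^6}{C|B|}\qquad(\lambda\le1).$$

The right side has a maximum of order $B^2$ and becomes negative at some $\lambda=O(|B|^{1/2})$. By Lemma 2, $J_2(\lambda\zeta)$ stays negative afterwards, so $c(2)=O(B^2)$. Now (17) and (19) give

$$\max r_n^4\le C\,Q^{1/2}\Big(\sum r_n^6\Big)^{1/2}=O(B^2).$$

Conversely, (7) at a maximum of $b$ gives $\max b_n^2\ge|B|/C$.

This partly answers the question in [1] of whether LAB lie on a center manifold. Treat $a$ as a second parameter in James' reduction [3]. It provides a neighbourhood of $0$ in the loop space, fixed for $(a,\omega)$ near $(12^{-1/2},2)$, such that every even zero-mean solution $y$ staying in it lies on a two-dimensional center manifold. By the amplitude bound and (b), the ground states lie on that manifold when $|B|$, and then $\mu$, are small enough.

For the remaining negative values of $B$, the existence of a global center manifold is left open. We have also not proved uniqueness of the ground states, or that (4) is an asymptotic equality.
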